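\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Ga}{\Gamma}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\bf RIGID GALOIS TOWERS OF RIEMANN SURFACES\\
AND THE EHRENPREIS PROBLEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Every compact Riemann surface of genus at least two has a cofinal tower
of Galois coverings along which the Galois form of the Ehrenpreis
theorem fails completely: the distance to the Galois coverings of a
second surface of the same genus is eventually equal to the original
distance. We do not decide whether specially chosen Galois coverings
can be close, but we show that this would settle negatively the
quasiconformal homogeneity problem for surfaces.

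\section{Introduction}

Let $X$ and $Y$ be compact Riemann surfaces of genus at least two.
Their distance in moduli space is $d(X,Y)=\frac12\log K$, where $K$ is
the least dilatation of a quasiconformal homeomorphism $X\to Y$. We put
$d(X,Y)=\infty$ if the genera differ. All coverings are finite,
connected and unramified, and quasiconformal maps preserve orientation.

Kahn and Markovic [KM] proved the conjecture of Ehrenpreis [E] that $X$
and $Y$ have coverings at arbitrarily small distance. Call a tower
$\cdots\to X_2\to X_1\to X$ {\it cofinal} if every covering of $X$ is
dominated by some $X_n$. Quasiconformal maps lift to coverings, so their
theorem says that in {\it every} cofinal tower
\[
\inf\{d(X_n,Y') : Y'\to Y \text{ a covering}\}\longrightarrow 0 .
\tag{1.1}
\]
In particular, one of the two coverings can be taken to be Galois. It is
natural to ask whether both can. The question has two forms. The {\it
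tower form} asks whether (1.1) holds, in every cofinal Galois tower, with
$Y'\to Y$ Galois. The {\it existence form} asks only for some pair of
Galois coverings at arbitrarily small distance.

In this paper we settle the tower form in the negative, with the exact
value of the limit. Put
\[
d_0(X,Y)=\inf\{d(Z,Y) : Z\to X\text{ a covering}\}. \tag{1.2}
\]
Only finitely many $Z$ have the genus of $Y$, so this is either a minimum
or $\infty$. If $X$ and $Y$ have the same genus, it is $d(X,Y)$. We
construct a cofinal Galois tower over $X$ such that, for all $Y$ at once,
\[
\inf\{d(X_n,Y') : Y'\to Y \text{ a Galois covering}\}
\longrightarrow d_0(X,Y), \tag{1.3}
\]
with equality for large $n$ when the right side is finite (Theorem 5.1).
In every cofinal Galois tower the left side is eventually at most
$d_0(X,Y)$, so the failure is as large as it can be. The reason behind
(1.3) is that every $n$-quasiconformal homeomorphism of our $X_n$ is
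homotopic to a deck transformation.

Here is the construction in outline. We choose closed geodesics on $X$
whose lifts to the hyperbolic plane have no symmetries other than
$\pi_1(X)$ (Section 3). We kill high powers of them, of very different
lengths, and take a finite quotient with no further short relations. An
area estimate (Lemma 2.3) shows that every short closed geodesic of the
resulting covering passes near the whole of one of the distinguished
loops. The distinguished loops have wide collars, and this forces a map
of bounded dilatation to permute them (Section 4).

Lemma 2.3 is a statement of Greendlinger type. Such statements for
general hyperbolic groups are due to Olshanskii [Ol] and Delzant [D]. We
prove the version needed here with a planar pleated surface, a device
familiar from Agol's work on Dehn filling [A]. Section 3 is the Alexander
method [FM] carried out on the circle at infinity. The one deep input to
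the construction is Wise's malnormal special quotient theorem [W], [AGM].

The existence form is {\it not} settled here, and we end with the problem
to which it leads. A surface is {\it $K$-homogeneous} if any point can be
carried to any other by a $K$-quasiconformal homeomorphism.
Bonfert-Taylor, Canary, Martin and Taylor [BCMT] proved that in each
dimension at least three a hyperbolic manifold, other than hyperbolic
space, cannot be $K$-homogeneous with $K$ close to $1$. {\it Is the same
true of surfaces?} Partial results are in [BBCT], [KwM] and [V], and as
far as we know the question is open. Theorem 5.3 shows that a positive
answer would rule out close Galois coverings for every non-commensurable
pair $X,Y$.

\section{A lemma on normal closures}

Write $X=\HH/\Ga$ with $\Ga\subset PSL_2(\mathbb R)$. A {\it system} on
$X$ is a finite list $c_1,\dots,c_s$ of distinct, unoriented, primitive
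closed geodesics. Let $r_i\in\Ga$ represent $c_i$, let $\A_i$ be the set
of lines in $\HH$ lying over $c_i$, and put $\A=\bigcup\A_i$. The
stabilizer $\Ga_A$ of a line $A\in\A_i$ is generated by a conjugate of
$r_i$. The {\it length} of an element of $\Ga$ is its translation length.
We write $E^{+t}$ for the closed $t$-neighbourhood of a set $E$.

There are finitely many $\Ga$-orbits of pairs of lines of $\A$ at
distance at most $1$, and distinct axes of $\Ga$ have no common endpoint.
Hence there is $D>0$ such that
\[
\text{for } A\ne A' \text{ in }\A, \text{ no segment of } A
\text{ of length } D \text{ lies in } (A')^{+1}. \tag{2.1}
\]
Choose $0<\delta<1$ with $\sinh\delta\,\cosh D\le\sinh 1$. If two lines
have a common perpendicular of length less than $\delta$, then a segment
of length $D$ of either one lies within distance $1$ of the other. Put
\[
R=128\,\delta^{-2}+3. \tag{2.2}
\]
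This constant depends only on $X$ and the system.

\medskip\noindent{\bf Lemma 2.3.} {\it Let $M$ be a normal subgroup of
$\Ga$ which is generated by the groups $M\cap\Ga_A$, $A\in\A$. Suppose
that every nontrivial element of these groups has length at least $R$.
If $B$ is the axis of a nontrivial element $\gamma\in M$, then some line
of $\A$ is contained in $\bigcup_{m\in M}(mB)^{+R}$.}

\medskip\noindent{\bf Proof.} We may assume $B\notin\A$. Write $\gamma$
as a product of $k$ nontrivial elements of $\bigcup_A(M\cap\Ga_A)$, with
$k$ minimal. Then $k\ge2$. Let $P$ be a sphere with $k+1$ holes. The
product gives a homomorphism $u:\pi_1(P)\to M$ which sends $k$ {\it
inner} boundary curves to the factors and the {\it outer} boundary curve
to $\gamma^{\pm1}$. To each boundary line of the universal cover
$\tilde P$ attach the axis of the image of its stabilizer. The axes of
inner lines belong to $\A$. Those of outer lines are $M$-translates of
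$B$, and do not belong to $\A$.

We claim first that two inner lines joined by a lift of a simple
essential arc $\alpha\subset P$ have different axes. Suppose both have
axis $A$. Let $\Pi$ be a regular neighbourhood of the union of $\alpha$
and the boundary curves that it meets. This is a pair of pants. If the
ends of $\alpha$ lie on different curves, $\pi_1(\Pi)$ is generated by
the stabilizers of the two lines. Otherwise it is generated by one
stabilizer and an element carrying one line to the other. In both cases
$u(\pi_1(\Pi))\subset M\cap\Ga_A$.

Cut $P$ along the boundary curve of $\Pi$ which separates $\Pi$ from the
outer boundary, and discard the side containing $\Pi$. As $\alpha$ is
essential, at least two inner curves are discarded. One new boundary
curve appears, and it maps into $M\cap\Ga_A$. The remaining planar
surface expresses $\gamma$ as a product of fewer than $k$ factors of the
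allowed kind. This contradiction proves the claim.

Now regard the holes as $k+1\ge3$ points of the sphere, and take a
triangulation with these vertices in which every edge joins two distinct
vertices. The two ends of a lifted edge have different axes, either by
the claim or because exactly one of them is outer. Orient the boundary
curves and assign to each boundary line the attracting endpoint of its
axis. Every lifted triangle then receives three distinct ideal vertices.
Thurston's spinning construction ([T, Chapter 8], [CEG, I.5.3], with
$\HH$ viewed as a plane in $\HH^3$) therefore applies. It gives a
hyperbolic metric on $P$ with geodesic boundary, and a $u$-equivariant
map
\[
U:\tilde P\longrightarrow\HH \tag{2.4}
\]
which is $1$-Lipschitz and carries each boundary line isometrically onto
its axis.

In this metric distinct inner lines are at distance at least $\delta$.
To see this, take a shortest common perpendicular between two of them, of
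length $a$. Its image in $P$ is simple. Indeed, from a self-intersection
point there would be two distinct perpendiculars to the inner boundary of
total length less than $a$, and their lifts from a common point would end
on distinct inner lines. So by the claim the two axes differ. If
$a<\delta$, the choice of $\delta$ and the map (2.4) contradict (2.1).

On each inner curve, of length $L\ge R$, mark $\lfloor L\rfloor$ equally
spaced points. Their spacing is between $1$ and $2$. The lifts of all the
marked points are then pairwise at least $\delta$ apart. Call a marked
point {\it far} if its distance from the outer boundary exceeds
$\delta/4$. The half-discs of radius $\delta/4$ about the far points are
embedded in $P$ and disjoint, and each has area at least $\pi\delta^2/32$.
Since $P$ has area $2\pi(k-1)$, there are fewer than $64k\delta^{-2}$ far
points.

Some inner curve thus carries fewer than $64\delta^{-2}$ far points,
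which is less than its number of marked points. Every point of this curve
is within $2(64\delta^{-2}+1)$ of a marked point that is not far, hence
within $R$ of the outer boundary. Lift the curve to $\tilde P$ and apply
$U$. \qed

\section{Systems of geodesics without symmetries}

A line in $\HH$ is determined by its two endpoints, so homeomorphisms of
the circle $\partial\HH$ act on lines. A {\it symmetry} of a system is an
orientation-preserving homeomorphism of $\partial\HH$ which maps each
$\A_i$ onto itself.

\medskip\noindent{\bf Lemma 3.1.} {\it There is a system on $X$ whose
only symmetries are the elements of $\Ga$.}

\medskip\noindent{\bf Proof.} Let $g$ be the genus. Start with a chain
$c_1,\dots,c_{2g}$ of simple closed geodesics: consecutive ones meet
once, and the others are disjoint. The complement of the chain is a disc,
so the union of the lines of $\A$ is connected. The classes of the $c_i$
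generate $H_1(X,\Z)$. Let $G\supset\Ga$ be the group of symmetries of the
chain.

The lines of $\A$ crossing a given $A\in\A_i$ lie over $c_{i-1}$ and
$c_{i+1}$, so they are pairwise disjoint. They are ordered along $A$ like
the integers, and this order can be read from their endpoints. Suppose
that $\varphi\in G$ fixes the endpoints of $A$ and of one line crossing
$A$. Then it fixes the endpoints of all lines crossing $A$. By
connectedness it fixes the endpoints of all lines of $\A$. These are
dense, so $\varphi=1$.

The group $\Ga$ is transitive on crossing pairs in $\A_i\times\A_{i+1}$.
A symmetry preserving such a pair either fixes all four endpoints or
reverses both lines. It follows that $[G:\Ga]\le2$. If $G=\Ga$ we are
done. Otherwise let $\iota\in G\setminus\Ga$, and let $\sigma$ be the
automorphism of $\Ga$ given by conjugation by $\iota$. For each $i$, some
element of $\iota\Ga$ preserves a crossing pair in $\A_i\times\A_{i+1}$,
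and it must reverse both lines. So $\sigma$ sends every $r_i$ to a
conjugate of $r_i^{-1}$, and acts by $-1$ on $H_1(X,\Z)$.

Let $Q=\Z/7\rtimes\Z/3$ be the nonabelian group of order $21$. Its
abelianization $\Z/3$ embeds, by conjugation, in the abelian group
${\rm Aut}(\Z/7)$. Hence every automorphism of $Q$ is trivial on the
abelianization. Since $\Ga$ maps onto a free group of rank two, there is
a surjection $\Ga\to Q$. Its kernel $\Delta$ is not preserved by
$\sigma$, for otherwise $\sigma$ would induce an automorphism of $Q$
inverting $\Z/3$.

Choose $w\in\Delta$ with $\sigma(w)\notin\Delta$. Then $\sigma(w)$ is not
conjugate to $w^{\pm1}$. So no element of $\iota\Ga$ preserves the set of
lifts of the primitive geodesic underlying $w$. Adding this geodesic to
the chain gives the required system. \qed

\section{Quasiconformally rigid Galois coverings}

Fix a system as in Lemma 3.1, and the constant $R$ of (2.2). We record
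three known facts.

\medskip\noindent{\bf 4.1a.} {\it For each $K\ge1$ there is $W>0$ with the
following property. If $F$ is a $K$-quasiconformal homeomorphism of
$\HH$, if $A$ is a line, and if $B$ is the image of $A$ under the
boundary map $\partial F$, then $F^{-1}(B^{+R})\subset A^{+W}$.} Indeed,
$F^{-1}$ is a quasi-isometry with constants depending only on $K$ (see
[EMM]), and the Morse lemma applies.

\medskip\noindent{\bf 4.1b.} {\it If $r,t\in\Ga$ and
$t\notin\langle r\rangle$, there is a normal subgroup $N$ of finite index
with $t\notin\langle r\rangle N$.} This is a case of Scott's theorem [S].

\medskip\noindent{\bf 4.1c.} {\it There is an integer $e\ge1$ with the
following property. If $m_1,\dots,m_s$ are positive multiples of $e$, and
$M$ is the normal closure of $r_1^{m_1},\dots,r_s^{m_s}$, then $\Ga/M$ is
residually finite and $r_i$ has order exactly $m_i$ in it.} Here $\Ga$ is
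hyperbolic and virtually special, and the groups $\langle r_i\rangle$
form a malnormal family of quasiconvex subgroups. By the malnormal
special quotient theorem [W], [AGM], the quotient is virtually special,
hence residually finite, for all sufficiently divisible $m_i$. The
statement on orders holds for all large $m_i$ by [Os, Theorem 1.1].

\medskip\noindent{\bf Theorem 4.2.} {\it Let $K\ge1$, and let
$N_0\subset\Ga$ have finite index. There is a subgroup $N\subset N_0$,
normal and of finite index in $\Ga$, such that every $K$-quasiconformal
homeomorphism $F$ of $\HH$ with $FNF^{-1}=N$ has $\partial F\in\Ga$.
Consequently every $K$-quasiconformal homeomorphism of $\HH/N$ is
homotopic to a deck transformation over $X$.}

\medskip\noindent{\bf Proof.} Take $W$ from 4.1a, and let $A_i$ be the
axis of $r_i$. The elements $t\notin\langle r_i\rangle$ with
${\rm dist}(A_i,tA_i)\le2W$ fall into finitely many double cosets of
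$\langle r_i\rangle$. By 4.1b there is a normal subgroup $N_*$ of finite
index in $\Ga$, contained in $N_0$, which misses all these double cosets
for every $i$. By normality,
\[
A\in\A,\quad \nu\in N_*,\quad \nu A\ne A
\quad\Longrightarrow\quad {\rm dist}(A,\nu A)>2W. \tag{4.3}
\]

Choose successively multiples $m_i$ of $e$ such that $r_i^{m_i}\in N_*$
and the lengths $\ell_i$ of these elements satisfy
\[
\ell_1\ge R,\qquad \ell_{i+1}>K\ell_i . \tag{4.4}
\]
Let $M\subset N_*$ be their normal closure. By 4.1c, for $A\in\A_i$ the
group $M\cap\Ga_A$ is generated by an element of length $\ell_i$. So
Lemma 2.3 applies to $M$.

Only finitely many conjugacy classes of $\Ga$ have length at most
$K\ell_s$. Since $\Ga/M$ is residually finite, there is a normal subgroup
$N$ of finite index in $\Ga$, with $M\subset N\subset N_*$, such that
\[
\text{every element of $N$ of length at most $K\ell_s$ lies in $M$.}
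\tag{4.5}
\]
In particular $N\cap\Ga_A=M\cap\Ga_A$ for all $A\in\A$.

Let $F$ be as in the statement, let $A\in\A_i$, and let $\rho$ generate
$N\cap\Ga_A$. The element $\gamma=F\rho F^{-1}$ has axis
$B=\partial F(A)$ and generates the stabilizer of $B$ in $N$. The map $F$
induces a $K$-quasiconformal map between the annuli
$\HH/\langle\rho\rangle$ and $\HH/\langle\gamma\rangle$. Comparing their
moduli gives
\[
K^{-1}\ell_i\le{\rm length}(\gamma)\le K\ell_i . \tag{4.6}
\]
By (4.5), $\gamma\in M$. Lemma 2.3 provides a line $A'\in\A$ inside
$\bigcup_{m\in M}(mB)^{+R}$. Each $mB$ equals $\partial F(\nu A)$ with
$\nu=F^{-1}mF\in N$. Therefore 4.1a gives
\[
F^{-1}(A')\subset\bigcup_{\nu\in N}(\nu A)^{+W}.
\]
By (4.3), the distinct sets on the right form a locally finite family of
disjoint closed sets. The connected set $F^{-1}(A')$ lies in a single one
of them, say $(\nu A)^{+W}$. Its two ideal endpoints are distinct, so
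they are the endpoints of $\nu A$. Thus $A'=(F\nu F^{-1})B$, and
$B\in\A$.

If $B\in\A_j$, then $\gamma$ has length $\ell_j$, and (4.4) and (4.6)
force $j=i$. We have shown that $\partial F(\A_i)\subset\A_i$ for each
$i$, and the same holds for $F^{-1}$. So $\partial F$ is a symmetry of
the system, and it lies in $\Ga$ by Lemma 3.1. The last assertion follows
because homeomorphisms of $\HH/N$ having lifts with the same boundary
values are homotopic. \qed

\section{The Galois tower and its distances}

Apply Theorem 4.2 repeatedly, with $K=n$ at the $n$-th step. We obtain
normal subgroups $N_1\supset N_2\supset\cdots$ of finite index in $\Ga$,
where $N_n$ is taken inside every subgroup of index at most $n$. The
surfaces $X_n=\HH/N_n$ form a cofinal tower of Galois coverings of $X$.

Pulling back complex structures gives embeddings $\T(X)\to\T(X_n)$ of
Teichm\"uller spaces, written $\xi\mapsto\xi_n$. They preserve the
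Teichm\"uller distance $d_\T$, because a Teichm\"uller map lifts to a
Teichm\"uller map (see [BNS, Sections 3 and 5] for this direct system).
The deck group of $X_n\to X$ fixes every $\xi_n$.

\medskip\noindent{\bf Theorem 5.1.} {\it The tower $(X_n)$ has the
following properties.

(i) For every compact Riemann surface $Y$ of genus at least two, and every
Galois covering $Y'\to Y$,
\[
d(X_n,Y')\ \ge\ \min\{d_0(X,Y),\ \tfrac14\log n\}.
\]

(ii) If $d_0(X,Y)$ is finite, then for all large $n$ it equals the least
distance from $X_n$ to a Galois covering of $Y$.

(iii) If $\xi,\eta\in\T(X)$ lie within distance $a$ of the base point,
and $n\ge e^{8a}$, then the distance between $\xi_n$ and $\eta_n$ in
moduli space is $d_\T(\xi,\eta)$.}

\medskip\noindent{\bf Proof.} (i) Write $Y=\HH/\Ga'$ and $Y'=\HH/N'$,
with $N'$ normal in $\Ga'$. Let $f:X_n\to Y'$ be $K$-quasiconformal with
$K^2\le n$. We must show that $d_0(X,Y)\le\frac12\log K$.

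Lift $f$ to $F$, so that $FN_nF^{-1}=N'$. For $\gamma\in\Ga'$ the map
$F^{-1}\gamma F$ is $K^2$-quasiconformal and normalizes $N_n$. By Theorem
4.2 its boundary map is an element $\theta(\gamma)\in\Ga$. This defines
an injective homomorphism $\theta:\Ga'\to\Ga$ with $\theta(N')=N_n$.
Hence $Z=\HH/\theta(\Ga')$ is a covering of $X$, dominated by $X_n$.

The isomorphism $\theta^{-1}$ is induced by a homeomorphism $Z\to Y$ with
a lift whose boundary map is $\partial F$. In particular it preserves
orientation. The Teichm\"uller map in its class lifts to a Teichm\"uller
map $X_n\to Y'$ homotopic to $f$. By extremality its dilatation is at
most $K$. So $d(Z,Y)\le\frac12\log K$.

(ii) Choose a covering $Z\to X$ and a map $h:Z\to Y$ realizing
$d_0(X,Y)$. For large $n$ the surface $X_n$ covers $Z$, and this covering
is Galois. Transporting it by $h$ gives a Galois covering $Y'\to Y$ with
$d(X_n,Y')\le d_0(X,Y)$. The opposite inequality for large $n$ is (i).

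(iii) Let $\varphi$ be a mapping class of $X_n$ with
$d_\T(\xi_n,\varphi\eta_n)\le d_\T(\xi,\eta)$. The right side is at most
$2a$, so $\varphi$ moves the base point of $\T(X_n)$ by at most $4a$. It
therefore has a representative of dilatation at most $e^{8a}\le n$. By
Theorem 4.2 it is a deck transformation, and it fixes $\eta_n$. \qed

\noindent{\bf Remark 5.2.} The obstruction disappears if the covering of
$Y$ is allowed to be a composite of two Galois coverings. Take close
coverings as in [KM], and identify their fundamental groups with one
group $H$. Let $C\subset H$ be the normal core of $H$ in $\pi_1(Y)$. For
large $n$ we have $N_n\subset C$. Then $N_n$ is normal in $C$, and $C$ is
normal in $\pi_1(Y)$. So (1.1) holds with such composites.

\medskip
Theorem 5.1 concerns one tower and does not exclude close Galois
coverings elsewhere. The next result shows how special they would have to
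be. Two surfaces are {\it commensurable} if they have isomorphic
coverings.

\medskip\noindent{\bf Theorem 5.3.} {\it Suppose that $X$ and $Y$ are not
commensurable, and that $X^j\to X$ and $Y^j\to Y$ are Galois coverings
with $d(X^j,Y^j)\to0$. Then the systole of $X^j$ tends to infinity, and
$X^j$ is $L_j$-homogeneous with $L_j\to1$.}

\medskip\noindent{\bf Proof.} It suffices to prove this along a
subsequence of any given subsequence. Write $X^j=\HH/H_j$ and
$Y=\HH/\Ga'$. Let $F_j$ be lifts of $K_j$-quasiconformal maps
$X^j\to Y^j$, with $K_j\to1$. After composing with elements of $\Ga'$ and
passing to a subsequence, $F_j^{\pm1}$ converge locally uniformly to
$u^{\pm1}$ for some $u\in PSL_2(\mathbb R)$.

Let $\Lambda$ be generated by $\Ga$ and $u^{-1}\Ga'u$. If $\Lambda$ were
discrete, both groups would have finite index in it, and $X,Y$ would be
commensurable. So the Lie algebra of the closure of $\Lambda$ is nonzero.
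It is invariant under the Zariski dense group $\Ga$, and therefore
$\Lambda$ is dense in $PSL_2(\mathbb R)$.

Write each $\lambda\in\Lambda$ as a word in the two groups, and define
$\lambda_j$ by replacing $u$ with $F_j$ in that word. Because both
coverings are Galois, $\lambda_j$ normalizes $H_j$. Its dilatation tends
to $1$, and $\lambda_j\to\lambda$ locally uniformly.

Suppose that the systole stays bounded along a subsequence. By normality,
a fixed $\gamma\ne1$ then lies in infinitely many $H_j$. The elements
$\lambda_j\gamma\lambda_j^{-1}\in\Ga$ converge to
$\lambda\gamma\lambda^{-1}$, which is therefore in $\Ga$. By density,
$\Ga$ contains the whole $PSL_2(\mathbb R)$-conjugacy class of $\gamma$.
This contradicts discreteness.

Finally, let $E\subset\HH$ be compact with $\Ga E=\HH$, and let
$\varepsilon>0$. By density and compactness there is a finite set
$S\subset\Lambda$ such that, for any $p,q\in E$, some $\lambda\in S$ has
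${\rm dist}(\lambda p,q)<\varepsilon$. For large $j$ the same holds for
$\lambda_j$, with $2\varepsilon$ in place of $\varepsilon$. Using also the
deck transformations, we can carry any point of $X^j$ to within
$2\varepsilon$ of any other, by maps whose dilatation tends to $1$
uniformly. The injectivity radius of $X^j$ is at least that of $X$. So
the remaining error can be corrected inside an embedded disc of fixed
radius, with dilatation tending to $1$ as $\varepsilon\to0$. \qed

\end{document}
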